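# The ultimate limit of relativistic quantum thermometry on arbitrary worldlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pointlike sensor that estimates the temperature $T$ of a massless scalar field while following an arbitrary timelike worldline for a proper time $\tau_0$. Its internal structure, initial state, coupling strength and control are unrestricted, and no master equation is assumed. For both the Unruh–DeWitt and the time-derivative coupling, we prove that the quantum Fisher information never exceeds $\pi\tau_0/(6T)$. Motion lowers this bound by an explicit factor that depends on the speed but not on the acceleration. For inertial motion we obtain the exact optimal information rate at every velocity, together with a measurement that attains it. The constant $\pi/6$ is therefore sharp, and no trajectory has a higher long-time rate than rest.

## I. Introduction

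Temperature must often be inferred from a small probe in a limited time. Quantum thermometry asks how precisely this can be done [1]. For probes that equilibrate with the sample, the optimal design is known [2]. When time is the resource, Sekatski and Perarnau-Llobet [3] bounded the precision of arbitrarily controlled probes obeying a Markovian master equation (see also Ref. [4]). Their bounds grow with the coupling rates and presuppose weak coupling. Strong coupling has been analyzed for particular probes, such as an oscillator [5]. In radiometry, Nair and Tsang [6] found the long-time quantum limit for a filtered thermal beam. Integrated over all frequencies of one channel at rest, this limit gives the information rate $\pi/(6T)$, which is the quantum of thermal conductance [7] divided by $T^2$.

Relativity makes the trajectory a further resource. An accelerated detector responds even to the vacuum [8]. A detector moving through a heat bath sees a non-Planckian spectrum [9–11], which acceleration modifies further [12]. A fast sensor also crosses a large part of the bath in little proper time, so it might be expected to learn the temperature sooner.

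Rangani Jahromi, Ebrahimi Asl Mamaghani and Lo Franco [13] studied a two-level sensor in uniform motion, using the master equation of Ref. [10]. For selected parameters they found that the precision peaks at a nonzero velocity. Recent studies treat other specific detectors on accelerated trajectories or in curved spacetime [14]. Fröb and Much [15] have formulated estimation theory for general local algebras of quantum fields. To our knowledge, none of this work determines the best precision over all sensors and all trajectories.

In this paper we carry out that optimization for the bath and the two couplings of Ref. [13]. Our main result, Eq. (7), is a bound valid for every sensor, worldline, duration and temperature. Our second result, Eq. (26), is the exact optimal rate for inertial motion. Together they show that the radiometric rate $\pi/(6T)$ is the optimum over all motions, even when the elapsed time is read from the sensor's own clock.

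Section II recalls the estimation tools, and Sec. III defines the model. The results are stated and derived in Sec. IV and discussed in Sec. V. We set $c=\hbar=k_B=1$.

## II. Quantum Fisher information

A measurement with outcome probabilities $p(x|T)$ has Fisher information $F_T=\sum_x(\partial_Tp)^2/p$. Any locally unbiased estimate from one run has variance at least $1/F_T$. The maximum of $F_T$ over all measurements on a state $\rho$ is the quantum Fisher information (QFI) [16],

$$
\mathrm{Tr}(\rho L^2)=\sup_{X=X^\dagger}\frac{(\partial_T\langle X\rangle)^2}{\mathrm{Var}\,X},\qquad \partial_T\rho=\tfrac12(L\rho+\rho L). \tag{1}
$$

The supremum is attained at the symmetric logarithmic derivative (SLD), $X=L$. The QFI cannot increase under a $T$-independent channel.

Consider a centered Gaussian state of finitely many modes, with quadratures $O_\alpha$ and a positive definite two-point matrix $W_{\alpha\beta}=\langle O_\alpha O_\beta\rangle$. Up to a constant, its SLD is a real symmetric quadratic form in the $O_\alpha$ [17]. By Wick's theorem, the variance of $\sum Q_{\alpha\beta}O_\alpha O_\beta$ is $2\,\mathrm{Tr}(QWQW^{\mathsf t})$, where $\mathsf t$ denotes transposition. The QFI is therefore

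$$
H[W]=\max_{Q}\frac{(\mathrm{Tr}\,Q\,\partial_TW)^2}{2\,\mathrm{Tr}(QWQW^{\mathsf t})}, \tag{2}
$$

with $Q$ real and symmetric. Multiplying $W$ by a constant leaves Eq. (2) unchanged.

## III. Model

The bath is a free massless scalar field $\hat\Phi$ in $3+1$ dimensions, in its thermal state at temperature $T$. The sensor follows a prescribed smooth timelike worldline $x(\tau)=(t(\tau),\mathbf x(\tau))$, with proper time $0\le\tau\le\tau_0$. Its speed in the bath frame is $\tanh u(\tau)$, where $u$ is the rapidity. The interaction is

$$
\hat V(\tau)=\hat A(\tau)\otimes\hat O(x(\tau)),\qquad \hat O=\partial_t^{\,j}\hat\Phi . \tag{3}
$$

Here $j=0$ is the Unruh–DeWitt (UDW) coupling and $j=1$ is the time-derivative (TD) coupling. The sensor operator $\hat A(\tau)$ is arbitrary and includes the coupling constant. The sensor may carry any ancillas and undergo any $T$-independent operations, including measurements and feedback on its internal state. Its initial state is independent of $T$ and uncorrelated with the field.

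In the interaction picture, the field enters the dynamics only through the operators $O(f)=\int f(\tau)\hat O(x(\tau))\,d\tau$, with real $f\in C_c^\infty(0,\tau_0)$. Call a protocol *finite* if it involves the field only through finitely many operators $O_\alpha=O(f_\alpha)$. An example is any sequence of gates $e^{-i\hat A_\alpha\otimes O_\alpha}$ interleaved with sensor operations. As usual, continuous pointlike coupling is understood as a limit of such evolutions, with any self-energy counterterms acting on the sensor alone.

A finite protocol is a measurement on the Gaussian state of the $O_\alpha$. Its Fisher information is thus at most

$$
H_T=\sup_{\{f_\alpha\}}H[W], \tag{4}
$$

where the supremum runs over finite linearly independent families. The commutator $[O(f),O(f')]$ is given by an ordinary differential operator of order $2j+1$ with nonvanishing leading coefficient. It is therefore nondegenerate on compactly supported functions, and every family can be enlarged to a complete set of quadratures, to which Eq. (2) applies.

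Any bound $H_T\le B(T)$ with $B$ continuous also covers limits of finite protocols. Indeed, the Bhattacharyya angle between the outcome distributions at $T$ and $T'>T$ is at most $\frac12\int_T^{T'}\sqrt B$. This inequality survives the limit, and $T'\to T$ gives $F_T\le B(T)$. Conversely, Sec. IV F shows that the interaction (3) can approach $H_T$. Hence $H_T$ is the optimal QFI on the given worldline.

To write down $W$, define for each unit vector $\mathbf n$

$$
z_{\mathbf n}(\tau)=t-\mathbf n\cdot\mathbf x,\qquad D_{\mathbf n}=\frac{dz_{\mathbf n}}{d\tau}>0,\qquad \hat f(k,\mathbf n)=\int f\,e^{ikz_{\mathbf n}}\,d\tau .
$$

Let $\langle\cdot\rangle_{\mathbf n}$ denote the uniform average over directions. At each $\tau$, the Doppler factor $D_{\mathbf n}$ is uniformly distributed on $[e^{-u},e^u]$. Let $\psi(k,\mathbf n)$ be the column vector with entries $\hat f_\alpha^*$, which decrease rapidly in $k$. For a function $w(k)$, define the matrix

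$$
[w]=\int d\mu\;w\,\psi\psi^\dagger,\qquad \int d\mu\,(\cdot)=\Big\langle\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,(\cdot)\Big\rangle_{\mathbf n}. \tag{5}
$$

This matrix is positive definite when $w>0$ almost everywhere, and $[w(k)]^{\mathsf t}=[w(-k)]$. Dropping an overall factor $1/2\pi$, the plane-wave expansion of the field gives

$$
W=[k^{2j}b],\qquad b(k)=\frac{k}{1-e^{-k/T}} . \tag{6}
$$

## IV. Quantum thermometry

Our main result is that, **for every timelike worldline, every $T$ and $\tau_0$, and both couplings,**

$$
\boxed{\;H_T\le\frac{\pi}{6T}\int_0^{\tau_0}R\big(u(\tau)\big)\,d\tau\;\le\;\frac{\pi\tau_0}{6T}\;} \tag{7}
$$

where

$$
R(u)=h(u)\,\big(1-\ln h(u)\big),\qquad h(u)=\frac{(u/2)^2}{\sinh^2(u/2)} . \tag{8}
$$

The function $R$ decreases strictly from $R(0)=1$ and behaves as $u^3e^{-u}$ at large $u$.

Sections IV A–D contain the proof. Since the massless field is scale invariant, we set $T=1$ there, after differentiating with respect to $T$. Sections IV E and F establish sharpness.

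### A. Reduction to a weighted count of modes

Write $b=\max(k,0)+s$, and define

$$
s(k)=\frac{|k|}{e^{|k|}-1},\qquad \xi(k)=|k|+s(k).
$$

Then $\partial_Tb=s\xi=h(k)$, with the same function $h$ as in Eq. (8). It is even, decreases with $|k|$, and satisfies $\int_0^\infty h\,dk=\pi^2/3$. For a positive weight $r(k)$, let

$$
\mathcal N(r)=\mathrm{Tr}\big([hr]\,[r]^{-1}\big). \tag{9}
$$

Split $W=W_0+W_1$ into the vacuum part $W_0=[k^{2j}\max(k,0)]$ and the thermal part $W_1=[k^{2j}s]$. Put $G=W_0+W_0^{\mathsf t}+W_1=[k^{2j}\xi]$. Discarding the nonnegative term $\mathrm{Tr}(QW_0QW_0^{\mathsf t})$ gives

$$
\mathrm{Tr}(QWQW^{\mathsf t})\ge\mathrm{Tr}(QW_1QG).
$$

For the numerator of Eq. (2), use $|\psi^\dagger Q\psi|^2\le(\psi^\dagger G^{-1}\psi)(\psi^\dagger QGQ\psi)$ and then the Cauchy–Schwarz inequality in $\mu$:

$$
\Big(\int d\mu\,k^{2j}s\xi\,\psi^\dagger Q\psi\Big)^2\le\mathrm{Tr}\big([k^{2j}s\xi^2]G^{-1}\big)\;\mathrm{Tr}(QW_1QG).
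$$

It follows that

$$
H[W]\le\tfrac12\,\mathcal N(k^{2j}\xi). \tag{10}
$$

Next, shifting the weight toward high frequencies cannot increase $\mathcal N$:

$$
\mathcal N(r_1)\le\mathcal N(r_0)\quad\text{if } \ell=\ln(r_1/r_0)\text{ is a nondecreasing function of }|k| . \tag{11}
$$

To see this, let $r_\lambda=r_0e^{\lambda\ell}$ and $\Pi=\sqrt{r_\lambda r_\lambda'}\,\psi^\dagger[r_\lambda]^{-1}\psi'$, where primes refer to a second point $(k',\mathbf n')$. This is the kernel of an orthogonal projection, so $\int|\Pi|^2d\mu'$ equals its diagonal value. Differentiating Eq. (9) gives

$$
\frac{d\mathcal N(r_\lambda)}{d\lambda}=\iint|\Pi|^2\,h\,(\ell-\ell')\,d\mu\,d\mu'=\frac12\iint|\Pi|^2(h-h')(\ell-\ell')\,d\mu\,d\mu'\le0 .
$$

The last step is the symmetrization behind Chebyshev's integral inequality [18]. For the weights used below, $r_\lambda$ is polynomially bounded and $\ell$ is at worst logarithmic at $0$ and $\infty$, which justifies the differentiation.

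### B. Choice of the spectral weight

From here on, a prime on a function of one variable denotes its derivative. Let

$$
\Lambda(k)=-\frac{h'(k)}{h(k)}=\coth\frac k2-\frac2k,\qquad k>0 .
$$

This function is increasing, since $\Lambda'=2(1-h)/k^2$. It is concave, by Lazarević's inequality $\cosh y\le(\sinh y/y)^3$ [18]. Define

$$
\gamma=\frac{e^2-5}{2}=1.1945\ldots,\qquad K=(2+\gamma)h(2)=\frac{2e^2}{e^2-1}=2.3130\ldots,
$$

so that $\Lambda(2)=1/(2+\gamma)<1/3$. We choose the even weight $r$ given by

$$
\frac1{r(k)}=\begin{cases}h(k),&|k|\le2,\\[2pt] K/(|k|+\gamma),&|k|\ge2,\end{cases} \tag{12}
$$

and put $p=hr$. Four properties are needed.

*(i) The ratio $\xi/r$ is nondecreasing in $|k|$.* For $k>0$ we have $\xi'/\xi=1/k-1/(e^k-1)=(1-\Lambda)/2$. On $(0,2]$ this exceeds $r'/r=\Lambda$, because $\Lambda<1/3$. For $k\ge2$, the condition $\xi'/\xi\ge1/(k+\gamma)$ is equivalent to $\gamma\ge k^2/(e^k-1-k)$. The right side is decreasing and equals $4/(e^2-3)<1$ at $k=2$.

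Equations (10) and (11) then give, for both couplings,

$$
H[W]\le\tfrac12\,\mathcal N(r)=\tfrac12\int d\mu\;p\;\psi^\dagger[r]^{-1}\psi . \tag{13}
$$

*(ii) The function $1/r$ is a mixture of truncated hyperbolas.* Let $Z(k)=(k+\gamma)^2h\Lambda$ on $[0,2]$. Then $Z(0)=0$ and $Z(2)=K$. Moreover $Z$ is increasing, because $(\ln Z)'=2/(k+\gamma)-\Lambda+\Lambda'/\Lambda$ and $\Lambda\le1/(k+\gamma)$ on this interval. With $dM_1=dZ(k_1)/(k_1+\gamma)$,

$$
\frac1{r(l)}=\int_0^2dM_1(k_1)\,\min\Big\{1,\frac{k_1+\gamma}{|l|+\gamma}\Big\}. \tag{14}
$$

Indeed, both sides vanish at infinity and have derivative $-Z(\min\{l,2\})/(l+\gamma)^2$ for $l>0$. Setting $l=0$ and using $Z(2)=K$, we find

$$
\int dM_1=1,\qquad\int(k_1+\gamma)\,dM_1=K,\qquad\int k_1\,dM_1=K-\gamma . \tag{15}
$$

*(iii) The function $p$ is a mixture of steps.* It equals $1$ on $[0,2]$. For $k\ge2$ it decreases to zero, since $(\ln p)'=1/(k+\gamma)-\Lambda\le0$. Hence, with the probability measure $dM_2=-p'(k_2)\,dk_2$,

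$$
p(k)=\int_2^\infty dM_2(k_2)\,\mathbf 1_{\{|k|<k_2\}} . \tag{16}
$$

*(iv) For $k\ge2$,*

$$
-(k+\gamma)^2p'(k)\le4.4\,(k-2). \tag{17}
$$

To prove this, write $-p'=(h/K)\big((k+\gamma)\Lambda-1\big)$. Concavity of $\Lambda$ gives

$$
(k+\gamma)\Lambda(k)-1\le(k-2)\big((k+\gamma)\Lambda'(2)+\Lambda(2)\big)\le(k-2)(k+\gamma)\big(\Lambda'(2)+\Lambda(2)^2\big).
$$

Here $\Lambda'(2)<0.138$ and $\Lambda(2)^2<0.098$. Since $\ln h$ is concave, $h(k)\le h(4)e^{-\Lambda(4)(k-4)}$, with $h(4)=0.30408\ldots$ and $\Lambda(4)=0.53731\ldots$. Maximizing over $k$,

$$
h(k)(k+\gamma)^3\le h(4)\,e^{(4+\gamma)\Lambda(4)}\Big(\frac{3}{e\,\Lambda(4)}\Big)^3<43 .
$$

Equation (17) follows from $0.236\times43/2.313<4.4$.

### C. Arbitrary acceleration: a bound local in proper time

The right side of Eq. (13) depends on the whole history of the motion. We now bound it by an integral involving only the instantaneous velocity.

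For a second direction $\mathbf m$, let $g_{\mathbf m}(\tau)=\cosh(u/2)\,D_{\mathbf m}^{-1/2}$. Since $\langle D_{\mathbf m}^{-3/2}\rangle_{\mathbf m}=1/\cosh(u/2)$, we have $\langle g_{\mathbf m}/D_{\mathbf m}\rangle_{\mathbf m}=1$ at every $\tau$. Insert this identity in the definition of $\hat f(k,\mathbf n)$ and apply Parseval's formula in the variable $z_{\mathbf m}$:

$$
\hat f(k,\mathbf n)=\Big\langle\int\frac{dl}{2\pi}\,\hat f(l,\mathbf m)\,E_{\mathbf{nm}}(k,l)\Big\rangle_{\mathbf m},\qquad E_{\mathbf{nm}}(k,l)=\int_0^{\tau_0}g_{\mathbf m}\,e^{i(kz_{\mathbf n}-lz_{\mathbf m})}\,d\tau .
$$

The quantity $\psi^\dagger[r]^{-1}\psi$ is the maximum of $|\hat f(k,\mathbf n)|^2\big/\int r|\hat f|^2d\mu$ over complex combinations $f$ of the $f_\alpha$. The Cauchy–Schwarz inequality therefore yields

$$
\mathcal N(r)\le\Big\langle\iint\frac{dk\,dl}{(2\pi)^2}\,\frac{p(k)}{r(l)}\,|E_{\mathbf{nm}}|^2\Big\rangle_{\mathbf n,\mathbf m}. \tag{18}
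$$

The family $\{f_\alpha\}$ no longer appears on the right.

Although $E_{\mathbf{nm}}$ is complicated, the integral of $|E_{\mathbf{nm}}|^2$ along any line of negative slope is simple. For $0\le a\le1$, parametrize the line $ak+(1-a)l=y$ by $(k,l)=(y+(1-a)\omega,\;y-a\omega)$, a change of variables with unit Jacobian. The phase in $E_{\mathbf{nm}}$ becomes

$$
y\,(z_{\mathbf n}-z_{\mathbf m})+\omega\,\big(az_{\mathbf m}+(1-a)z_{\mathbf n}\big).
$$

Because the worldline is timelike, the coefficient of $\omega$ is strictly increasing in $\tau$. Plancherel's theorem then gives, for every $y$,

$$
\iint\frac{dk\,dl}{(2\pi)^2}\,\delta\big(ak+(1-a)l-y\big)\,|E_{\mathbf{nm}}|^2=\frac1{2\pi}\int_0^{\tau_0}\frac{g_{\mathbf m}^2\,d\tau}{aD_{\mathbf m}+(1-a)D_{\mathbf n}} . \tag{19}
$$

It remains to dominate $p(k)/r(l)$ by a superposition of such lines. By Eqs. (14) and (16), it is the average over $dM_1\,dM_2$ of

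$$
\varphi(k,l)=\mathbf 1_{\{|k|<k_2\}}\min\Big\{1,\frac{k_1+\gamma}{|l|+\gamma}\Big\}.
$$

Set $a_1=(k_1+\gamma)/(k_2+\gamma)$ and $y_a=a(k_2+\gamma)-\gamma$. We claim that, almost everywhere,

$$
\varphi(k,l)\le\int_{-k_1}^{k_1}dy\;\delta\big(a_1k+(1-a_1)l-y\big)+(k_1+\gamma)\sum_\pm\int_{a_1}^1\frac{da}{a}\,\delta\big(ak+(1-a)l\mp y_a\big). \tag{20}
$$

All terms are nonnegative, so we may assume $|k|<k_2$. There are three cases.

1. If $|a_1k+(1-a_1)l|<k_1$, the first term equals $1\ge\varphi$.
2. If $a_1k+(1-a_1)l>k_1$, consider the affine function $J(a)=ak+(1-a)l-y_a$. Since $y_{a_1}=k_1$ and $y_1=k_2$, we have $J(a_1)>0>J(1)$. Thus $J$ has a zero $a_*\in(a_1,1)$, and $a_*|J'|=J(0)=l+\gamma>0$. The upper-sign term equals $(k_1+\gamma)/(l+\gamma)\ge\varphi$.
3. If $a_1k+(1-a_1)l<-k_1$, the same argument applies to $(-k,-l)$ and the lower-sign term.

Combining Eqs. (18)–(20), we obtain

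$$
\mathcal N(r)\le\frac1\pi\int_0^{\tau_0}d\tau\int d\nu(a)\,\Big\langle\frac{g_{\mathbf m}^2}{aD_{\mathbf m}+(1-a)D_{\mathbf n}}\Big\rangle_{\mathbf n,\mathbf m}, \tag{21}
$$

where $\nu$ is the positive measure on $(0,1)$ defined by

$$
d\nu(a)=\iint dM_1\,dM_2\,\Big(k_1\,\delta(a-a_1)+\frac{k_1+\gamma}{a}\,\mathbf 1_{\{a>a_1\}}\Big)\,da . \tag{22}
$$

The expression in parentheses has $a$-integral $k_1+(k_1+\gamma)\ln(1/a_1)=\int_0^\infty\varphi(k,k)\,dk$. The total mass of $\nu$ is therefore $\int_0^\infty(p/r)\,dk=\pi^2/3$.

### D. Dependence on the rapidity

Write $D_{\mathbf m}=e^{\eta_1}$, $D_{\mathbf n}=e^{\eta_2}$ and $\sigma=\eta_1-\eta_2$. Let $\mathbb E$ denote the uniform average over $(\eta_1,\eta_2)\in[-u,u]^2$. Each Doppler factor has the distribution $e^\eta d\eta/(2\sinh u)$, so

$$
\Big\langle\frac{g_{\mathbf m}^2}{aD_{\mathbf m}+(1-a)D_{\mathbf n}}\Big\rangle_{\mathbf n,\mathbf m}=h(u)\,\mathbb E\,\frac{1}{ae^\sigma+1-a}=h(u)\,\mathbb E\Big(1+\frac{2a(2a-1)\zeta}{1+4a(1-a)\zeta}\Big). \tag{23}
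$$

Here $\zeta=\sinh^2(\sigma/2)$, and the last step uses the symmetry $\sigma\to-\sigma$.

The last fraction is positive only for $a>1/2$, so we need an upper bound on $\nu$ in that range. By Eq. (15), the second term of Eq. (22) is at most $K\,da/a$. In the first term, fix $k_1$ and change variables from $k_2$ to $a=a_1$. Equation (17) and $k_1\le2$ give

$$
dM_2=-(k_2+\gamma)\,p'(k_2)\,\frac{da}a\le4.4\,\frac{k_2-2}{k_2+\gamma}\,\frac{da}a\le4.4\,(1-a)\,\frac{da}a .
$$

Consequently,

$$
d\nu(a)\le\big(K+4.4\,(K-\gamma)(1-a)\big)\,\frac{da}{a}.
$$

Taking $4a(1-a)$ as the integration variable shows that

$$
\int_{1/2}^1\frac{2(2a-1)\zeta}{1+4a(1-a)\zeta}\,da=\tfrac12\ln(1+\zeta)=\ln\cosh\frac\sigma2 .
$$

With an extra factor $1-a$, this integral is at most $\frac16\ln\cosh(\sigma/2)$. This follows from Chebyshev's inequality for the weight $(2a-1)\,da$ on $(1/2,1)$: the factor $1-a$ is decreasing and has mean $1/6$, while $1/(1+4a(1-a)\zeta)$ is increasing.

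Since $K+4.4(K-\gamma)/6<3.14<\pi^2/3$, we conclude that

$$
\int d\nu(a)\,\Big(1+\frac{2a(2a-1)\zeta}{1+4a(1-a)\zeta}\Big)\le\frac{\pi^2}3\Big(1+\ln\cosh\frac\sigma2\Big). \tag{24}
$$

Finally, Jensen's inequality gives $\mathbb E\ln\cosh(\sigma/2)\le\ln\mathbb E\cosh(\sigma/2)=-\ln h(u)$. Equations (21), (23) and (24) now yield $\mathcal N(r)\le(\pi/3)\int R(u)\,d\tau$. Inserting this in Eq. (13) and restoring $T$ proves Eq. (7). ∎

### E. Inertial regime: the exact optimal rate

For constant velocity, define the Doppler-averaged occupation

$$
N(\omega)=\frac{\int_{-u}^ue^{(2j+1)\eta}\,\big(e^{\omega e^\eta/T}-1\big)^{-1}\,d\eta}{\int_{-u}^ue^{(2j+1)\eta}\,d\eta},\qquad\omega>0 . \tag{25}
$$

For $j=0$ and $j=1$ these are the functions $N_{UDW}$ and $N_{TD}$ of Refs. [10,13]. Our second result is

$$
H_T\le\tau_0\,I(u)\ \text{ for all }\tau_0,\qquad\lim_{\tau_0\to\infty}\frac{H_T}{\tau_0}=I(u)\equiv\int_0^\infty\frac{d\omega}{2\pi}\,\frac{(\partial_TN)^2}{N(N+1)} . \tag{26}
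$$

To derive it, place the origin at $x(0)$. Then $\hat f(k,\mathbf n)=\tilde f(kD_{\mathbf n})$, where $\tilde f(\omega)=\int fe^{i\omega\tau}d\tau$. Let $\phi(\omega)$ be the vector with entries $\omega^j\tilde f_\alpha^*(\omega)$. Equation (6) becomes

$$
W=\int\frac{d\omega}{2\pi}\,S(\omega)\,\phi\phi^\dagger,\qquad S(\omega)=\big\langle D_{\mathbf n}^{-2j-1}\,b(\omega/D_{\mathbf n})\big\rangle_{\mathbf n}.
$$

The matrix $W^{\mathsf t}$ has the same form with $\bar S(\omega)=S(-\omega)$ in place of $S$. For $\omega>0$ we have $S=c\,\omega(N+1)$ and $\bar S=c\,\omega N$, where $c=\langle D_{\mathbf n}^{-2j-2}\rangle_{\mathbf n}$. Thus

$$
I(u)=\frac12\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{(\partial_TS)^2}{S\bar S}.
$$

*Upper bound.* Choose the basis so that the $j$th derivatives of the $f_\alpha$ are orthonormal in $L^2(0,\tau_0)$. Then $\int\phi\phi^\dagger d\omega/2\pi$ is the identity matrix, and Bessel's inequality gives $|\phi|^2\le\tau_0$. Since $b$ is increasing, $S$ is increasing and $\bar S$ is decreasing. With subscripts labeling two frequencies,

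$$
\mathrm{Tr}(QWQW^{\mathsf t})-\int\frac{d\omega}{2\pi}\,S\bar S\,|Q\phi|^2=-\frac12\iint\frac{d\omega_1d\omega_2}{(2\pi)^2}\,|\phi_1^\dagger Q\phi_2|^2\,(S_1-S_2)(\bar S_1-\bar S_2)\ge0 .
$$

By the Cauchy–Schwarz inequality,

$$
(\mathrm{Tr}\,Q\,\partial_TW)^2\le\int\frac{d\omega}{2\pi}\frac{(\partial_TS)^2}{S\bar S}|\phi|^2\int\frac{d\omega}{2\pi}\,S\bar S\,|Q\phi|^2\le2\tau_0\,I(u)\;\mathrm{Tr}(QWQW^{\mathsf t}).
$$

Equation (2) then gives $H_T\le\tau_0I(u)$.

*Lower bound.* Take a real $\chi\in C_c^\infty(0,1)$ and a real, even, smooth $q(\omega)$ with compact support away from $0$. Consider the quadratic observable with kernel

$$
Q(\tau_1,\tau_2)=\chi(\tau_1/\tau_0)\,\chi(\tau_2/\tau_0)\int\frac{d\omega}{2\pi}\,q(\omega)\,e^{-i\omega(\tau_1-\tau_2)} .
$$

This kernel is a limit in $C_c^\infty$ of real symmetric finite-rank kernels, so its ratio in Eq. (2) is at most $H_T$. Let $\tilde Q(\omega_1,\omega_2)=\iint Q\,e^{i\omega_1\tau_1-i\omega_2\tau_2}d\tau_1d\tau_2$. As $\tau_0\to\infty$,

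$$
\tau_0^{-1}\,\tilde Q(\omega,\omega+y/\tau_0)\to q(\omega)\int\chi^2(x)\,e^{-iyx}\,dx ,
$$

with a uniform, rapidly decreasing majorant in $(\omega,y)$. By dominated convergence,

$$
\frac{\mathrm{Tr}\,Q\,\partial_TW}{\tau_0}\to\int\!\chi^2\int\frac{d\omega}{2\pi}\,q\,\omega^{2j}\,\partial_TS,\qquad\frac{\mathrm{Tr}(QWQW^{\mathsf t})}{\tau_0}\to\int\!\chi^4\int\frac{d\omega}{2\pi}\,q^2\omega^{4j}S\bar S .
$$

Now let $\chi$ approach $1$ on $(0,1)$, and let $q\,\omega^{2j}$ approach $\partial_TS/(S\bar S)$ through smooth cutoffs. This gives $\liminf H_T/\tau_0\ge I(u)$ and completes the proof of Eq. (26). ∎

At $u=0$, $N$ is the Planck distribution and

$$
I(0)=\frac{1}{2\pi T}\int_0^\infty h\,dk=\frac{\pi}{6T}. \tag{27}
$$

The constant in Eq. (7) therefore cannot be improved. Combining Eqs. (7) and (26) also gives $I(u)\le R(u)\,I(0)<I(0)$ for every $u>0$.

These results can be compared directly with the two-level sensor of Ref. [13], which has gap $\Omega_0$ and vacuum decay rate $\Gamma_0$. Its QFI saturates at long times at

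$$
\frac{(\partial_TN)^2}{N(N+1)(2N+1)^2},\qquad N=N(\Omega_0),
$$

whereas the optimum (26) grows without bound. The measure-and-reset strategy of Ref. [3] restores linear growth, but only at the rate $\Gamma_0(\partial_TN)^2/N$, which is of second order in the weak coupling. A nonzero velocity can benefit a sensor with a fixed gap, coupling and duration, as found in Ref. [13]. The benefit disappears from the information rate once the sensor itself is optimized.

### F. Measurement for optimal thermometry

We finally show that the interaction (3) can approach $H_T$ on any worldline. The construction is a multimode version of the Arthurs–Kelly coupling, whose use for moving a state into an apparatus was pointed out by Roy, Deshpande and Sakharwade [19].

Fix a family $\{f_\alpha\}$ with $[O_\alpha,O_\beta]=i\Omega_{\alpha\beta}$ and $\Omega$ invertible. Let the sensor contain one oscillator $(X_\alpha,P_\alpha)$ for each $\alpha$, and choose $\hat A(\tau)=\sum_\alpha f_\alpha(\tau)X_\alpha$. The $X_\alpha$ commute and the field commutator is a number, so the Magnus series terminates. The time-ordered evolution is

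$$
U=\exp\Big(-i\sum_\alpha X_\alpha O_\alpha\Big),
$$

up to a $T$-independent self-energy phase that is quadratic in $X$ and is canceled by a sensor counterterm.

Define the sensor operators $Y_\alpha=-P_\alpha-\frac12\sum_\beta\Omega_{\alpha\beta}X_\beta$. From $U^\dagger P_\alpha U=P_\alpha-O_\alpha-\frac12\sum_\beta\Omega_{\alpha\beta}X_\beta$ we obtain

$$
[Y_\alpha,Y_\beta]=i\Omega_{\alpha\beta},\qquad U^\dagger Y_\alpha U=O_\alpha-P_\alpha . \tag{28}
$$

Prepare each oscillator in a squeezed vacuum with $\langle P_\alpha^2\rangle=\epsilon$. After the interaction, the modes $Y_\alpha$ are in a centered Gaussian state with two-point matrix $\langle O_\alpha O_\beta\rangle+\epsilon\,\delta_{\alpha\beta}$. By Eq. (2), its QFI tends to $H[W]$ as $\epsilon\to0$. Measuring the SLD of these modes, for a suitable finite family, thus gives a Fisher information arbitrarily close to $H_T$. As usual in local estimation, the optimal settings depend on the temperature at which the sensor is designed to operate.

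## V. Conclusions

We have optimized relativistic thermometry over all pointlike sensors and all prescribed trajectories, for both the UDW and the TD coupling. In ordinary units, every locally unbiased estimate obtained in a proper time $\tau_0$ satisfies

$$
\frac{\delta T}{T}\ge\sqrt{\frac{6\hbar}{\pi k_BT\,\tau_0}} . \tag{29}
$$

A sensor at rest attains this limit as $k_BT\tau_0/\hbar\to\infty$. Since the elapsed bath time is at least $\tau_0$, the same bound holds with bath time as the resource. No Born, Markov or rotating-wave approximation was used. The bound therefore includes any information carried by Lamb shifts and memory effects, and it remains valid at strong coupling and ultralow temperature, which Ref. [13] identified as outside the scope of its master equation.

Equation (7) also quantifies the cost of motion. A worldline can reach the optimal long-time rate only if the fraction of proper time it spends above any fixed speed tends to zero. A circular orbit with rapidity $u$ has a rate of at most $R(u)\,\pi/(6T)$, whatever its radius. A sensor that starts from rest with constant proper acceleration $a_0$ collects at most $\frac{\pi}{6a_0T}\int_0^\infty R\,du<\infty$, however long it operates.

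Three limitations should be noted. We do not claim that $R(u)$ is the best possible factor for $u>0$. The optimality of rest concerns the long-time rate: for $T\tau_0\lesssim1$ the bound holds, but we have not identified the best worldline. The attaining measurement is also idealized, since it uses many strongly squeezed oscillators. Trajectories steered by measurement outcomes, and networks of sensors on different worldlines, remain to be studied.
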